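\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sl}{\mathcal{S}_\lambda}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ellone}{\ell^1(X,\mu)}
\newcommand{\ellp}{\ell^p(X,\mu)}

\title{On the m-accretivity of porous medium-type operators on graphs:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Bianchi, Keller, Setti
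and Wojciechowski that, on any weighted graph, the maximal porous medium-type
operator on $\ell^1$ is m-accretive on a dense subset of its domain. The proof
rests on one inequality, which bounds the distance between two approximate
solutions by the decrease in the norm of the residual. This inequality gives
accretivity, solves the finite Dirichlet problems, and shows that their
solutions form a Cauchy sequence for data of arbitrary sign. As a consequence,
the theorem holds for every exhaustion of the graph, without passing to a
subsequence, and the dense subset is the same for all exhaustions.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the operator $\cL=\Delta\Phi$ on its maximal domain
\[
\dom(\cL)=\{u\in\ellone \mid \Phi u\in\dom(\Delta),\ \Delta\Phi u\in\ellone\}.
\]
Here, $\Delta$ is the formal Laplacian of a graph $G=(X,w,\kappa,\mu)$, which
need not be locally finite, and $\Phi u=\phi\circ u$ for a continuous, weakly
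increasing function $\phi\colon\R\to\R$ with $\phi(0)=0$. The choice
$\phi(s)=s|s|^{m-1}$ covers the porous medium and fast diffusion operators as
well as the Laplacian itself. Precise definitions are collected in
Section~\ref{sec:notation}.

A restriction of $\cL$ is m-accretive if, for every $\lambda>0$, the shifted
operator $\Sl=\id+\lambda\cL$ maps its domain bijectively onto $\ellone$ and has
a non-expansive inverse. By the Crandall--Liggett theorem \cite{CL71}, such a
restriction provides mild solutions of $\partial_tu+\Delta\Phi u=0$. For
Euclidean domains, the corresponding $L^1$ theory goes back to Brezis and
Strauss \cite{BS73}. Crandall and Pierre \cite{CP82} associate an m-accretive
operator to $A\Phi$, where $-A$ generates a sub-Markovian semigroup on $L^1$,
through the regularizations $(\varepsilon+A)\Phi$; see also \cite{CH16}.

On graphs, Bianchi, Setti and Wojciechowski \cite{BSW22} attached to an
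exhaustion $(X_n)$ of $X$ a dense set $\Omega_{(X_n)}$ on which $\cL$ is
accretive, and studied its m-accretivity under additional hypotheses. Bianchi,
Keller, Setti and Wojciechowski then proved in \cite[Theorem~3.11]{BKSW26} that,
on every graph, $\cL$ is m-accretive on $\Omega_{(X_{n_k})}$ for a suitable
subsequence of the exhaustion. The subsequence comes from a compactness and
diagonal argument, which is used to handle sign-changing data. Whether the
resulting operator depends on the exhaustion is left undecided there, except
when $\Sl$ is injective on all of $\dom(\cL)$. For further results on the
associated mild solutions, see \cite{BHSW26}.

In this note, we prove \cite[Theorem~3.11]{BKSW26} in full generality by a direct
argument, see Theorem~\ref{t:main}. Let $u_n$ be supported in $X_n$ and solve
$\Sl u_n=g$ on $X_n$, and let $\rho_n=\|g-\Sl u_n\|_1$ be the norm of the residual
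on the whole graph. The main point is that
\begin{equation}\label{eq:intro}
\|u_m-u_n\|_1\le\rho_n-\rho_m\qquad\text{for } m\ge n.
\end{equation}
Thus, the nonnegative numbers $\rho_n$ decrease, so they converge, and $(u_n)$ is
a Cauchy sequence. The inequality behind \eqref{eq:intro}, see
Lemma~\ref{l:residual}, also gives accretivity, the existence of $u_n$, and the
passage to the limit in the equation. Beyond it, we need only the extreme and
intermediate value theorems and the basic convergence theorems for sums. The
conclusion is also stronger: $\cL$ is m-accretive on $\Omega_{(X_n)}$ for every
exhaustion, and this set does not depend on the exhaustion.

The set $\Omega_{(X_n)}$, the use of finite Dirichlet problems, and the proof of
accretivity by approximation are taken from \cite{BSW22,BKSW26}. The sign
argument in Lemma~\ref{l:residual} is the usual one behind Kato's inequality.
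Correcting a function at one vertex at a time is the classical relaxation method
for nonlinear networks \cite{BD56,Por76}. In the linear case, charging such
corrections to the $\ell^1$ norm of the residual is familiar from the push
algorithm for PageRank \cite{ACL06}, and bounding a distance by the decrease of a
nonnegative functional is the mechanism of Caristi's fixed point theorem
\cite{Car76}. To our knowledge, estimate \eqref{eq:intro} and its application to
this problem are new. None of our proofs uses a result from the works just
cited.

The note is organized as follows. Section~\ref{sec:notation} fixes the notation.
Section~\ref{sec:main} contains the proof of the theorem, followed by its
consequences for the maximal operator. In Section~\ref{sec:lp}, we deduce the
companion theorem of \cite{BKSW26} for the Laplacian on $\ell^p$.
Appendix~\ref{sec:appendix} compares our argument with the earlier ones.

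\section{Notation and preliminaries}\label{sec:notation}

In this section we recall the graph setting of \cite{KLW21}, the operators, and
the set on which m-accretivity will be shown.

\subsection{Graphs and operators}

A \emph{graph} $G=(X,w,\kappa,\mu)$ consists of a countable set $X$, functions
$\kappa\colon X\to[0,\infty)$ and $\mu\colon X\to(0,\infty)$, and a symmetric
function $w\colon X\times X\to[0,\infty)$ with $w(x,x)=0$ and
$\sum_yw(x,y)<\infty$ for all $x\in X$. Vertices $x,y$ with $w(x,y)>0$ are
\emph{neighbors}. An \emph{exhaustion} is an increasing sequence $(X_n)$ of finite
sets with union $X$. Neither $G$ nor the sets $X_n$ are required to be connected.

We write $C(X)$ for the real functions on $X$, $C_c(X)$ for those of finite
support, $1_K$ for the indicator function of $K\subseteq X$, and $\|\cdot\|_p$ for
the norm of $\ellp$. Since $\mu>0$, norm convergence implies pointwise
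convergence. We let
\[
\Deg(x)=\frac{1}{\mu(x)}\Bigl(\sum_{y\in X}w(x,y)+\kappa(x)\Bigr)
\qquad\text{and}\qquad
Wf(x)=\frac{1}{\mu(x)}\sum_{y\in X}w(x,y)f(y),
\]
where $W|f|$ may take the value $\infty$. The \emph{formal Laplacian} acts on
$\dom(\Delta)=\{f\in C(X)\mid W|f|<\infty\}$ by
\[
\Delta f(x)=\Deg(x)f(x)-Wf(x)
=\frac{1}{\mu(x)}\sum_{y\in X}w(x,y)\bigl(f(x)-f(y)\bigr)+\frac{\kappa(x)}{\mu(x)}f(x).
\]
By the symmetry of $w$, every $z\in C(X)$ satisfies
\begin{equation}\label{eq:W}
\bigl\|W|z|\bigr\|_1=\sum_{y\in X}|z(y)|\sum_{x\in X}w(x,y)\le\|\Deg\cdot z\|_1,
\end{equation}
and the right-hand side is finite if $z\in C_c(X)$. In particular, $\Delta$ maps
$C_c(X)$ into $\ellone$.

Throughout, $\phi$, $\Phi$, $\cL$ and $\Sl$ are as in the introduction. As
$\phi(0)=0$, we have $C_c(X)\subseteq\dom(\cL)$ and $\Sl0=0$.

\subsection{\texorpdfstring{Accretivity and the set $\Omega$}{Accretivity and the set Omega}}

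An operator $T$ on a Banach space is \emph{accretive} if
$\|u-v\|\le\|(\id+\lambda T)u-(\id+\lambda T)v\|$ for all $u,v\in\dom(T)$ and
$\lambda>0$. It is \emph{m-accretive} if, in addition, $\id+\lambda T$ is onto for
every $\lambda>0$. The following is the set of
\cite[Definition~3.2 and Remark~3.3]{BKSW26}.

\begin{definition}[The set $\Omega$]\label{d:Omega}
For an exhaustion $(X_n)$, let $\Omega_{(X_n)}$ consist of all $u\in\dom(\cL)$ for
which there are functions $\varphi_n$ supported in $X_n$ such that
\[
\varphi_n\to u\qquad\text{and}\qquad 1_{X_n}\cL\varphi_n\to\cL u
\qquad\text{in }\ellone.
\]
\end{definition}

\section{\texorpdfstring{m-accretivity of porous medium-type operators on $\ell^1$}{m-accretivity of porous medium-type operators on ell1}}\label{sec:main}

In this section we first prove the residual inequality and apply it on finite
sets. We then prove the main theorem and draw its consequences for $\cL$.

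\subsection{Two lemmas on finitely supported functions}

The first lemma says that modifying a function so that it solves the equation at
the modified vertices lowers the norm of the residual by at least the size of the
modification. The second term on the left of \eqref{eq:residual} will be needed
only at vertices with infinitely many neighbors.

\begin{lemma}[Residual inequality]\label{l:residual}
Let $\lambda>0$ and $g\in\ellone$. Let $u,v\in C_c(X)$ be such that
$\Sl u(x)=g(x)$ whenever $u(x)\ne v(x)$. Then, with $z=\Phi u-\Phi v$,
\begin{equation}\label{eq:residual}
\|u-v\|_1+\lambda\bigl\|\,W|z|-|Wz|\,\bigr\|_1\le\|g-\Sl v\|_1-\|g-\Sl u\|_1.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Sl u-\Sl v=(u-v)+\lambda\Deg\cdot z-\lambda Wz$, we have
\[
(u-v)+\lambda\Deg\cdot z+(g-\Sl u)=(g-\Sl v)+\lambda Wz.
\]
There is no cancellation among the three terms on the left. Indeed, where $u=v$,
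the first two vanish. Where $u\neq v$, the third vanishes and $(u-v)z\ge0$ as
$\phi$ is increasing. Taking $\ell^1$ norms therefore gives
\[
\|u-v\|_1+\lambda\|\Deg\cdot z\|_1+\|g-\Sl u\|_1\le\|g-\Sl v\|_1+\lambda\|Wz\|_1,
\]
where all terms are finite. Finally, \eqref{eq:W} and $|Wz|\le W|z|$ yield
\[
\|\Deg\cdot z\|_1-\|Wz\|_1\ge\bigl\|W|z|\bigr\|_1-\|Wz\|_1
=\bigl\|\,W|z|-|Wz|\,\bigr\|_1.\qedhere
\]
\end{proof}

We next solve the Dirichlet problem on a finite set by minimizing the residual.

\begin{lemma}[Finite Dirichlet problems]\label{l:finite}
Let $K\subseteq X$ be finite and $\lambda>0$.
\begin{enumerate}
\item[\textup{(a)}] If $u,v$ are supported in $K$, then
$\|u-v\|_1\le\|1_K(\Sl u-\Sl v)\|_1$.
\item[\textup{(b)}] For every $g\in\ellone$, there is a unique $u_K$ supported in
$K$ with $\Sl u_K=g$ on $K$.
\item[\textup{(c)}] This solution satisfies
$\min\{0,\inf g\}\le u_K\le\max\{0,\sup g\}$.
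\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{l:residual} with $g=1_K\Sl u+1_{X\setminus K}\Sl v$, for
which $g-\Sl v=1_K(\Sl u-\Sl v)$.

(b) Uniqueness follows from (a). Consider $F(v)=\|g-\Sl v\|_1$ on the
finite-dimensional space of functions supported in $K$. It is continuous since
$\Sl v=v+\lambda\sum_{y\in K}\phi(v(y))\Delta1_{\{y\}}$, and
$F(v)\ge\|v\|_1-\|g\|_1$ by (a). Hence, $F$ has a minimizer $v$.

Fix $x\in K$. Changing the value of $v$ at $x$ to $t$ turns $\Sl v(x)$ into
\[
t+\lambda\Deg(x)\phi(t)-\lambda W\Phi v(x),
\]
which is continuous in $t$ and tends to $\pm\infty$ as $t\to\pm\infty$. Thus,
some $u$ that agrees with $v$ off $x$ satisfies $\Sl u(x)=g(x)$. By
Lemma~\ref{l:residual}, $\|u-v\|_1\le F(v)-F(u)\le0$. So $u=v$, and
$\Sl v(x)=g(x)$.

(c) If $u_K$ takes a strictly positive value, it attains its maximum at some
$x\in K$. Then, $\Phi u_K$ has a nonnegative maximum at $x$, so that
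$\Delta\Phi u_K(x)\ge0$ and $u_K(x)\le g(x)$. The lower bound is proved in the
same way.
\end{proof}

\subsection{\texorpdfstring{On the m-accretivity of $\cL_{|\Omega}$}{On the m-accretivity of L on Omega}}

We can now prove the main result. Apart from the freedom in the choice of the
exhaustion and the last sentence, it is \cite[Theorem~3.11]{BKSW26}.

\begin{theorem}\label{t:main}
Let $G$ be a graph, $(X_n)$ any exhaustion and $\Omega=\Omega_{(X_n)}$. Then,
$\Omega\subseteq\dom(\cL)$ is dense in $\ellone$ and $\cL_{|\Omega}$ is
m-accretive. For all $\lambda>0$ and $g\in\ellone$, the equation
\[
\Sl u=g
\]
has exactly one solution $u\in\Omega$. It satisfies $\|u\|_1\le\|g\|_1$, as well
as $u\ge0$ if $g\ge0$ and $u\le0$ if $g\le0$. Furthermore, $u_{X_n}\to u$ in
$\ellone$, and $\Omega$ does not depend on the exhaustion.
\end{theorem}

\begin{proof}
\textbf{Step 1: Density and accretivity.}
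If $\varphi\in C_c(X)$, then $\varphi_n=1_{X_n}\varphi$ equals $\varphi$ for large
$n$, and $1_{X_n}\cL\varphi\to\cL\varphi$ in $\ellone$. Thus,
$C_c(X)\subseteq\Omega$ and $\Omega$ is dense. If $u,v\in\Omega$ have
approximating sequences $(\varphi_n),(\psi_n)$ as in Definition~\ref{d:Omega},
then Lemma~\ref{l:finite}~(a) gives, for every $\lambda>0$,
\[
\|u-v\|_1=\lim_{n\to\infty}\|\varphi_n-\psi_n\|_1
\le\lim_{n\to\infty}\|1_{X_n}(\Sl\varphi_n-\Sl\psi_n)\|_1=\|\Sl u-\Sl v\|_1.
\]
This proves accretivity, hence uniqueness, and $v=0$ gives the norm estimate.

\medskip\noindent
\textbf{Step 2: The Dirichlet solutions converge.}
Fix $\lambda>0$ and $g\in\ellone$, and let
\[
u_n=u_{X_n},\qquad\rho_n=\|g-\Sl u_n\|_1,\qquad z_{m,n}=\Phi u_m-\Phi u_n.
\]
For $m\ge n$, the functions $u_m$ and $u_n$ differ only on $X_m$, where
$\Sl u_m=g$. By Lemma~\ref{l:residual},
\begin{equation}\label{eq:cauchy}
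\|u_m-u_n\|_1+\lambda\bigl\|\,W|z_{m,n}|-|Wz_{m,n}|\,\bigr\|_1\le\rho_n-\rho_m.
\end{equation}
Hence, $(\rho_n)$ is decreasing and nonnegative, so the right-hand side tends to
$0$ as $m\ge n\to\infty$. Therefore, $(u_n)$ converges in $\ellone$ to some $u$.
By Lemma~\ref{l:finite}~(c), $u\ge0$ if $g\ge0$ and $u\le0$ if $g\le0$.

\medskip\noindent
\textbf{Step 3: The limit is a solution in $\Omega$.}
Fix $x\in X$. For $n$ so large that $x\in X_n$,
\begin{equation}\label{eq:atx}
\lambda W\Phi u_n(x)=u_n(x)+\lambda\Deg(x)\phi(u_n(x))-g(x).
\end{equation}
The right-hand side converges, so $Wz_{m,n}(x)\to0$. Then, \eqref{eq:cauchy} gives
\begin{equation}\label{eq:Wcauchy}
W|z_{m,n}|(x)\le|Wz_{m,n}(x)|+\frac{\rho_n-\rho_m}{\lambda\mu(x)}\to0
\qquad\text{as } m\ge n\to\infty.
\end{equation}
As $\Phi u_m\to\Phi u$ pointwise, Fatou's lemma yields
$W|\Phi u-\Phi u_n|(x)\to0$. Thus, $W|\Phi u|(x)<\infty$ and we may pass to the
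limit in \eqref{eq:atx}. Since $x$ was arbitrary, $\Phi u\in\dom(\Delta)$ and
$\Delta\Phi u=(g-u)/\lambda\in\ellone$. That is, $u\in\dom(\cL)$ and $\Sl u=g$.
Moreover,
\[
1_{X_n}\cL u_n=\frac{1_{X_n}g-u_n}{\lambda}\to\frac{g-u}{\lambda}=\cL u
\qquad\text{in }\ellone,
\]
so $u\in\Omega$. Together with Step~1, this shows that $\cL_{|\Omega}$ is
m-accretive.

\medskip\noindent
\textbf{Step 4: Independence of the exhaustion.}
Any two exhaustions $(X_n)$ and $(Y_n)$ have subsequences which interlace to form
a third exhaustion
$X_{n_1}\subseteq Y_{m_1}\subseteq X_{n_2}\subseteq Y_{m_2}\subseteq\cdots$.
Step~2, applied to all three, gives $\lim u_{X_n}=\lim u_{Y_n}$ for every $g$. As
$\Sl\colon\Omega\to\ellone$ is bijective, $\Omega$ is precisely the set of these
limits as $g$ ranges over $\ellone$. Hence, $\Omega_{(X_n)}=\Omega_{(Y_n)}$.
\end{proof}

\begin{remark}[The residual need not tend to zero]
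The proof uses only that $(\rho_n)$ converges. Since $u_n$ minimizes the residual
among functions supported in $X_n$, the limit $\rho_\infty$ is the distance from
$g$ to $\Sl(C_c(X))$. For $\phi=\id$, this distance vanishes for all $g$ exactly
when $G$ is stochastically complete at infinity, compare
\cite[Theorem~6.3]{BKSW26}. In all cases, \eqref{eq:cauchy} gives the error bound
$\|u-u_n\|_1\le\rho_n-\rho_\infty$.
\end{remark}

\subsection{\texorpdfstring{On the m-accretivity of $\cL$}{On the m-accretivity of L}}

For completeness, we derive the results on the maximal operator in
\cite[Theorems~3.14, 3.16 and~3.17]{BKSW26}. They involve the following
conditions, where a \emph{path} is a sequence of distinct vertices in which
consecutive terms are neighbors:
\begin{enumerate}
\item[\textbf{(IP)}] $\sum_n\mu(x_n)=\infty$ along every infinite path $(x_n)$.
\item[\textbf{(B)}] $\sup_{x\in X}\mu(x)^{-1}\sum_{y\in X}w(x,y)<\infty$.
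\item[\textbf{(C)}] $\Phi$ maps $\ellone$ into itself.
\end{enumerate}
The argument under (IP) is the path argument of \cite[Theorem~2.3]{BKSW26}.

\begin{corollary}\label{c:max}
For every graph, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\cL$ is m-accretive.
\item[\textup{(ii)}] $\cL$ is accretive.
\item[\textup{(iii)}] $\Sl$ is injective on $\dom(\cL)$ for some $\lambda>0$.
\item[\textup{(iv)}] $\Omega=\dom(\cL)$.
\end{enumerate}
They hold under \textup{(IP)}, and also under \textup{(B)} and \textup{(C)}
together.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, (iv) implies (i), and (iii) implies (iv) since $\Sl$
already maps $\Omega$ onto $\ellone$. The implications from (i) to (ii) to (iii)
are clear. To check (iii), let $\Sl u=\Sl v$ and $z=\Phi u-\Phi v$, so that
$u-v+\lambda\Delta z=0$.

Under (B) and (C), the equality in \eqref{eq:W} shows that $W|z|\in\ellone$. As
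$|u-v|+\lambda\Deg\cdot|z|=\lambda|Wz|$, we get
$\|u-v\|_1+\lambda\|\Deg\cdot z\|_1\le\lambda\|W|z|\|_1<\infty$. Now,
\eqref{eq:W} forces $u=v$.

Under (IP), suppose that $u(x_0)>v(x_0)$. Then, $z(x_0)\ge0$ and
$\Delta z(x_0)<0$, so $x_0$ has a neighbor $x_1$ with $z(x_1)>z(x_0)$, and hence
$u(x_1)>v(x_1)$. Repeating this gives an infinite path with $z(x_n)\ge z(x_1)>0$
for $n\ge1$. By the continuity of $\phi$ at $0$, the numbers $|u(x_n)|+|v(x_n)|$
for $n\ge1$ are bounded away from zero. This contradicts (IP) as
$u,v\in\ellone$. Thus, $u\le v$, and $u=v$ by symmetry.
\end{proof}

\section{\texorpdfstring{m-accretivity of the Laplacian on $\ell^p$}{m-accretivity of the Laplacian on ellp}}\label{sec:lp}

In this section we let $\phi=\id$ and $p\in[1,\infty)$, and deduce
\cite[Theorem~4.5]{BKSW26} from the above. Let $\Delta^{(p)}$ be the restriction
of $\Delta$ to $\{u\in\ellp\cap\dom(\Delta)\mid\Delta u\in\ellp\}$. Given an
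exhaustion $(X_n)$, define the vector space $\Omega^p$ as in
Definition~\ref{d:Omega}, with $\Delta^{(p)}$ and $\ellp$ in place of $\cL$ and
$\ellone$. The density argument below follows \cite{BKSW26}.

\begin{theorem}\label{t:lp}
The set $\Omega^p$ is dense in $\ellp$ and $\Delta^{(p)}_{|\Omega^p}$ is
m-accretive. For $\lambda>0$ and $g\in\ellp$, the unique $u\in\Omega^p$ with
$u+\lambda\Delta u=g$ satisfies $\|u\|_p\le\|g\|_p$, as well as $u\ge0$ if $g\ge0$
and $u\le0$ if $g\le0$.
\end{theorem}

\begin{proof}
Fix $\lambda>0$. For $g\in C(X)$, let $J_ng$ be the Dirichlet solution on $X_n$
with datum $1_{X_n}g$. By Lemma~\ref{l:finite}, $J_n$ is linear, preserves
positivity, is a contraction on $\ellone$, and satisfies $J_n1\le1$. Jensen's
inequality gives $|J_ng|^p\le J_n|g|^p$, so that $\|J_ng\|_p\le\|g\|_p$. Applying
this to $g=1_{X_n}(\varphi_n+\lambda\Delta\varphi_n)$, for which
$J_ng=\varphi_n$, and letting $n\to\infty$ proves accretivity and the norm
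estimate. Also, for $x\in X_n$, equation \eqref{eq:atx} for the datum
$1_{X_n}|g|$ yields
\[
\lambda W|J_ng|(x)\le\lambda WJ_n|g|(x)\le(1+\lambda\Deg(x))\,J_n|g|(x)
\le(1+\lambda\Deg(x))\,\mu(x)^{-1/p}\|g\|_p.
\]

Let $g\in C_c(X)$. By \eqref{eq:cauchy}, Lemma~\ref{l:finite}~(c) and
\begin{equation}\label{eq:interpolation}
\|f\|_p^p\le\|f\|_\infty^{p-1}\|f\|_1,
\end{equation}
the sequence $(J_ng)$ is Cauchy in $\ellp$. By \eqref{eq:Wcauchy}, it is also
Cauchy for each seminorm $f\mapsto W|f|(x)$. As the two bounds in the first
paragraph are uniform in $n$, both properties extend by density to all
$g\in\ellp$. The part of Step~3 following \eqref{eq:Wcauchy} now shows that
$u=\lim J_ng$ lies in $\Omega^p$ and solves $u+\lambda\Delta u=g$. The sign
property is inherited from $J_n$.

Finally, for $g\in C_c(X)$, this $u$ is also the solution in
Theorem~\ref{t:main}, and $g\in\Omega$. Accretivity on $\Omega$ gives
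$\|u-g\|_1\le\lambda\|\Delta g\|_1$, while $\|u-g\|_\infty\le2\|g\|_\infty$. By
\eqref{eq:interpolation}, $u\to g$ in $\ellp$ as $\lambda\to0$. Hence, $\Omega^p$
is dense.
\end{proof}

\appendix

\section{On the earlier proofs}\label{sec:appendix}

In \cite{BKSW26}, the finite problems are solved by the Poincar\'e--Miranda
theorem. A comparison principle shows that their solutions are monotone in $n$
for data of one sign, and that for general data they lie in an order interval of
$\ellone$, which is compact. A diagonal argument over rational $\lambda$ and a
countable dense set of data then selects one subsequence of the exhaustion, and
continuity estimates in $g$ and $\lambda$ extend the convergence to all
parameters. In the proof of Theorem~\ref{t:main}, the minimization in
Lemma~\ref{l:finite} replaces the first of these steps, and \eqref{eq:cauchy}
replaces all the others. The order structure is used to compare values of $\phi$
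in Lemma~\ref{l:residual}, but solutions are never compared with one another, and
the maximum principle of Lemma~\ref{l:finite}~(c) serves only for the assertion
on signs.

The diagonal subsequence was introduced to close a gap in the proof of
\cite[Theorem~1]{BSW22}, found in \cite{Ble24} and described in
\cite[Appendix~A]{BKSW26}: a limit along a subsequence was known to lie in
$\Omega_{(X_{n_k})}$, but not in $\Omega_{(X_n)}$. By Theorem~\ref{t:main}, the
whole sequence converges and these two sets coincide. Thus, the assertion of
\cite[Theorem~1]{BSW22} is correct for the originally prescribed exhaustion, and
it needs no additional hypothesis on the graph.

\end{document}
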